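\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\GRloc}{\mathcal{GR}^{\mathbf{v},\mathrm{loc}}_{V,0}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\begin{document}

\title[Components of moduli of finite flat group schemes]{On the connected components of moduli spaces of finite flat group schemes of arbitrary rank}
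\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Notations}

Let $K$ be a finite extension of $\mathbb{Q}_p$ with ramification index $e$ and residue field $k$, and put $f=[k:\F_p]$. Let $V$ be a $d$-dimensional continuous representation of $G_K$ over a finite field of characteristic $p$. Choose an integer $0\leq v_\psi\leq d$ for each embedding $\psi:K\to\bar{\mathbb{Q}}_p$. For odd $p$, Kisin attaches to these data a projective scheme $\GRloc$ of finite flat models of $V$. Its connected components correspond to those of the generic fiber of the flat deformation ring of Hodge type $\bfv=(v_\psi)$ (\cite{Kisin}, 2.4.10). Hellmann \cite{He1} determined them for $d=2$ and $k=\F_p$. Here we study them for all $d$ and all $K$. The representation may be reducible and wildly ramified.

We work with the description by lattices, in which $p=2$ is allowed. Put $\F=\bar\F_p$ and $\Oc=\F[[u]]$, and let $\phi$ be the $\F$-linear substitution $u\mapsto u^p$. A \emph{$\phi$-module} of rank $d$ is a sum $M=\bigoplus_{\tau\in\Z/f}M_\tau$ of $d$-dimensional $\F((u))$-vector spaces, with $\phi$-linear maps $\Phi:M_{\tau-1}\to M_\tau$ whose linearizations are bijective. Lattices and submodules of $M$ are always graded. For a lattice $L$ we write $\Phi L$ for the lattice generated by its image.

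For lattices $x,y$ in a $d$-dimensional $\F((u))$-vector space, let $\inv(x,y)=(\lambda_1\leq\dots\leq\lambda_d)$ be the elementary divisors of $y$ with respect to $x$, in \emph{increasing} order. Put $s_r(\lambda)=\lambda_1+\dots+\lambda_r$ and $[x:y]=s_d(\inv(x,y))$. The \emph{width} of $\lambda$ is $\lambda_d-\lambda_1$. We write $\lambda\leq\lambda'$ if $s_r(\lambda)\geq s_r(\lambda')$ for all $r$, with equality for $r=d$. The \emph{type} of a lattice $L\subset M$ is $(\inv(L_\tau,\Phi L_{\tau-1}))_\tau$, and its \emph{degree} is the collection of the integers $\deg_\tau L=[L_\tau:\Phi L_{\tau-1}]$.

Given increasing tuples $\mu=(\mu_\tau)_\tau$, the Kisin variety
\[X^\mu=X^\mu(M)=\{L\subset M\mid \inv(L_\tau,\Phi L_{\tau-1})\leq\mu_\tau\ \text{for all}\ \tau\}\]
is a reduced projective subscheme of the affine Grassmannian, see \cite{PR}. One obtains the reduced scheme underlying $\GRloc\otimes\F$ by taking for $M$ the $\phi$-module of $V(-1)$ and
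\[\mu_{\tau,i}=e-\sharp\{\psi\ \text{above}\ \tau\mid v_\psi\geq i\}.\]

Kisin conjectured that, if $V$ has only scalar endomorphisms, the ranks of the multiplicative and \'etale parts separate the connected components (\cite{Kisin}, 2.4.16). For $d=2$ and all $v_\psi=1$ the components were found by Kisin, Gee and Imai \cite{Kisin,Gee,Imai}. For $d=2$ and $k=\F_p$, Hellmann showed that the conjecture has to be modified for general $\bfv$, and proved the modified version (\cite{He1}, Theorems 1.1 and 1.2). For simple $M$, connectedness was proved by Hellmann \cite{He2} if $d=2$. Chen and Nie \cite{CN} proved it for simple $M$ if $d=3$ and $f=1$, or if $\mu_{\tau,1}=\dots=\mu_{\tau,d-1}$ for all $\tau$. They also found simple $M$ with disconnected $X^\mu$. Levin and Wang-Erickson \cite{LW} used Harder--Narasimhan polygons to construct discrete invariants on $X^\mu$ in any rank.

Our results are phrased in terms of a flag which refines the invariants of \cite{LW}. Put $\bar\mu=\sum_\tau\mu_\tau$. Let $\Nc=(0=N^0\subsetneq\dots\subsetneq N^\ell=M)$ be a flag of $\phi$-submodules, of ranks $r_i$. It cuts $\mu$ and $\bar\mu$ into segments $\mu^i$ and $\bar\mu^i$, formed by the entries with index in $(r_{i-1},r_i]$. Let $\Fl^\mu$ be the projective variety of those flags for which each $N^i$ has a lattice of degree $(s_{r_i}(\mu_\tau))_\tau$, and for which the averages of the $\bar\mu^i$ are strictly increasing. The first condition depends only on the determinant of $N^i$. In section 2 we define a continuous closed map
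\[\pi:X^\mu\longrightarrow\Fl^\mu,\]
the \emph{Hodge--Newton flag}. The fiber $X^\mu_0$ over the trivial flag is open and closed. For $d=2$ and non-constant $\bar\mu$, it is the non-$\bfv$-ordinary locus of \cite{He1}, and $\pi$ sends a $\bfv$-ordinary lattice to its ordinary line. If the non-empty fibers of $\pi$ are connected, then $X^\mu$ and $\pi(X^\mu)$ have the same connected components.

The first theorem determines the faces of the dominant cone on which this holds for every $M$. Let $J(\mu)$ be the set of pairs $(\tau,r)$ with $\mu_{\tau,r}<\mu_{\tau,r+1}$. Call a subset of $\Z/f\times\{1,\dots,d-1\}$ \emph{small} if it lies in one of the sets
\[\Z/f\times\{1\},\qquad \Z/f\times\{d-1\},\qquad \{\tau\}\times\{r,r+1\}.\]

\begin{theo}\label{A}
\noindent (i) If $J(\mu)$ is small, then the non-empty fibers of $\pi$ are connected for every $M$.\\
\noindent (ii) Let $p\neq2$. If $J$ is not small, then there are $\mu$ with $J(\mu)\subset J$ and $M$ such that some fiber of $\pi$ meets two connected components of $X^\mu$.\\
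\noindent (iii) Let $p\neq2$ and $f=1$. Such an $M$ exists for every $\mu$ of width $>p$ which has at least two entries in $[\mu_1+2,\mu_d-2]$.
\end{theo}

For odd $p$, the fibers are therefore connected for all $M$ and $\mu$ exactly when $d\leq2$, or $d=3$ and $k=\F_p$. The second theorem has no restriction on $K$, $d$, $M$ or $J(\mu)$. Let $h(M)$ be the least integer $h\geq1$ such that $M$ has a lattice whose type has width $\leq h$ at every $\tau$.

\begin{theo}\label{B}
There is a constant $C=C(p,f,d)$ such that the following holds for every $M$ and $\mu$.\\
\noindent (i) Assume that $M$ has a lattice of degree $(s_d(\mu_\tau))_\tau$. If $\bar\mu$ has width $\geq C\,h(M)$, then $X^\mu_0$ is non-empty and connected.\\
\noindent (ii) Assume that each difference $\bar\mu_{r+1}-\bar\mu_r$ is either $0$ or $\geq C\,h(M)$. Then the non-empty fibers of $\pi$ are connected. A flag $\Nc\in\Fl^\mu$ lies in the image if and only if $N^i/N^{i-1}$ has a lattice of type $\mu^i$ whenever $\bar\mu^i$ is constant.\\
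\noindent (iii) If all these differences are $\geq C\,h(M)$, then $\pi$ is surjective and induces a bijection $\pi_0(X^\mu)\cong\pi_0(\Fl^\mu)$.
\end{theo}

Thus, for a given $M$, the locus $X^\mu_0$ is disconnected for only finitely many $\mu$, up to adding constants to the $\mu_\tau$. In general the linear dependence on $h(M)$ cannot be improved (Remark \ref{linear}). We do not determine the best constant $C$, and for non-small $J(\mu)$ we do not decide for every individual $\mu$ whether a disconnected fiber occurs.

The following consequence extends Theorem 1.2 of \cite{He1} to all $K$.

\begin{cor}\label{two}
Let $d=2$, let $K$ and $M$ be arbitrary, and let $\bar\mu$ be non-constant. For a $\phi$-module $M'$ of rank one, let $X^\mu_{[M']}$ be the set of $L$ for which $\pi(L)$ has a member isomorphic to $M'$.\\
\noindent (i) The sets $X^\mu_0$ and $X^\mu_{[M']}$ are open and closed, and $X^\mu_0$ is empty or connected.\\
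\noindent (ii) At most two of the $X^\mu_{[M']}$ are non-empty. A non-empty one is isomorphic to $\mathbb{P}^1$ if $M\cong M'\oplus M'$, and is a point otherwise.
\end{cor}

For totally ramified $K$ we obtain a modified version of Kisin's conjecture in every rank.

\begin{cor}\label{kisin}
Let $p\neq2$ and $k=\F_p$. Two finite flat models of $V$ lie in the same geometric connected component of the moduli space $\mathcal{GR}_{V,0}$ of all models, provided they have the same degree and their multiplicative parts and \'etale quotients define the same subrepresentation and the same quotient of $V$.
\end{cor}

\section{The Hodge--Newton flag}

We shall use three standard facts on lattices in a vector space.

\noindent (G1) The number $s_r(\inv(x,y))$ is the largest $n$ with $\wedge^ry\subset u^n\wedge^rx$.

\noindent (G2) The lattices $y$ with $\inv(x,y)\leq\lambda$ form the closure of a $GL(x)$-orbit. Among the $\lambda$ with a given sum there is a least one, and it has width $\leq1$. Hence a non-empty closed $GL(x)$-stable variety of lattices $y$ with fixed $[x:y]$ is connected.

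\noindent (G3) Let $\lambda_1\geq0$ and $n=\lambda_d$. Then $\inv(x,y)\leq\lambda$ if and only if there is a chain $x=z_0\supset\dots\supset z_n=y$ with $uz_{j-1}\subset z_j$ and $[z_{j-1}:z_j]=\sharp\{i\mid\lambda_i\geq j\}$. This describes the image of a convolution morphism, compare (\cite{CN}, 2.3).

For two lattices $L,L'$ in a $\phi$-module one has
\begin{equation}\label{deg}
\deg_\tau L'=\deg_\tau L+p\,[L_{\tau-1}:L'_{\tau-1}]-[L_\tau:L'_\tau].
\end{equation}
So they have the same degree if and only if $[L_\tau:L'_\tau]=0$ for all $\tau$.

\begin{lem}\label{per}
Let $T$ be a $\phi^f$-linear endomorphism of a finite dimensional $\F((u))$-vector space $D$. Let $W$ be the $\F$-space of periodic vectors, that is, of vectors fixed by a positive power of $T$. Then $W\otimes_\F\F((u))\to D$ is injective. If $\Lambda$ is a $T$-stable lattice, then $W\cap\Lambda$ maps isomorphically onto the largest subspace of $\Lambda/u\Lambda$ on which $T$ is bijective.
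\end{lem}
\begin{proof}
The first claim follows by considering a shortest linear relation, since every positive power of $\phi$ has fixed field $\F$. As $T$ is topologically nilpotent on $u\Lambda$, we have $W\cap u\Lambda=0$. As $\F=\bar\F_p$, some power $T^n$ is idempotent modulo $u$. For $w\in\Lambda$ the sequence $T^{nj}w$ then converges to a periodic vector congruent to $T^nw$.
\end{proof}

Put $m_{\tau,r}=s_r(\mu_\tau)$ and $\bar m_r=s_r(\bar\mu)$, and consider
\[\Psi_r=u^{-m_{\tau,r}}\wedge^r\Phi:\ \wedge^rM_{\tau-1}\longrightarrow\wedge^rM_\tau.\]
If $L\in X^\mu$, then $\Psi_r$ preserves $\wedge^rL$. Let $W_r\subset\wedge^rM_0$ be the space of periodic vectors of $T_r=\Psi_r^f$. For an $r$-dimensional subspace $N\subset M_0$ and $j\geq0$, let $N_j\subset M_j$ be the span of $\Phi^jN$. For $L\in X^\mu$ we have
\[\delta_j(N):=[L_j\cap N_j:\Phi(L_{j-1}\cap N_{j-1})]\geq m_{j,r}.\]

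\begin{defn}
The subspace $N$ is \emph{extremal} for $L$ if the sequence $(N_j)$ is periodic and $\delta_j(N)=m_{j,r}$ for all $j\geq1$. We write $I(L)$ for the set of dimensions of extremal subspaces. The \emph{polygon} of $L$ is the convex polygon through the points $(r,\bar m_r)$ with $r\in I(L)$.
\end{defn}

We identify a $\phi$-submodule $N$ with its component in $M_0$. It is extremal if and only if $L\cap N$ has degree $(m_{\tau,r})_\tau$. In general,
\begin{equation}\label{ext}
N\ \text{is extremal for}\ L\iff\wedge^rN\ \text{is spanned by a vector of}\ W_r\cap\wedge^rL_0.
\end{equation}
Indeed, all $\Psi_r$-iterates of a non-zero vector of $W_r\cap\wedge^rL_0$ are primitive. Conversely, for extremal $N$ a generator $v$ of $\wedge^r(L_0\cap N)$ satisfies $T_r^nv=c\epsilon v$ for some $n\geq 1$, $c\in\F^\times$ and $\epsilon\in1+u\Oc$. Then $\prod_{i\geq0}\phi^{fni}(\epsilon)\cdot v$ is periodic.

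A $\phi$-submodule $N$ has a lattice of degree $(m_{\tau,r})_\tau$ if and only if $\wedge^rN_0$ is spanned by a vector of $W_r$, by the same argument. Such submodules thus form the closed subvariety of $\mathbb{P}(W_r)$ of decomposable eigenvectors of $T_r$. This gives $\Fl^\mu$ its structure of a projective variety. Part (i) of the next proposition is a version of (\cite{LW}, Theorem 5.2.13).

\begin{prop}\label{flag}
\noindent (i) One has $r\in I(L)$ if and only if $T_r$ is not nilpotent on $\wedge^rL_0/u$. The set $I(L)$ is locally constant on $X^\mu$.\\
\noindent (ii) For each vertex $(r,\bar m_r)$ of the polygon of $L$ there is exactly one extremal subspace of dimension $r$. These subspaces form a flag $\pi(L)\in\Fl^\mu$.\\
\noindent (iii) The map $\pi$ is continuous and closed.
\end{prop}
\begin{proof}
\emph{(i)} If $r\in I(L)$, then $T_r$ is not nilpotent by (\ref{ext}). Conversely, in the proof of Lemma \ref{per} we may then take $w$ decomposable with $T_r^nw\not\equiv0$. The limit is a non-zero decomposable vector of $W_r\cap\wedge^rL_0$. The coefficients of the characteristic polynomial of $T_r$ on $\wedge^rL_0/u$ are regular functions on the projective variety $X^\mu$, so they are locally constant.

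\emph{(ii)} Let $N,N'$ be extremal, neither containing the other. Let $n_j\geq0$ be the colength of $(L_j\cap N_j)+(L_j\cap N_j')$ in $L_j\cap(N_j+N_j')$. As in (\ref{deg}),
\[\delta_j(N)+\delta_j(N')=\delta_j(N\cap N')+\delta_j(N+N')+pn_{j-1}-n_j.\]
Summing over a period gives $\bar m_{\dim N}+\bar m_{\dim N'}\geq\bar m_{\dim (N\cap N')}+\bar m_{\dim(N+N')}$. The convex function $\bar m$ is therefore affine between $\dim(N\cap N')$ and $\dim(N+N')$, and both $N\cap N'$ and $N+N'$ are extremal. So $N$ does not belong to a vertex.

Hence an extremal subspace $N$ belonging to a vertex is comparable with all other extremal subspaces. In particular it is the only one of its dimension. As $N_f$ is extremal too, $N$ is a $\phi$-submodule.

\emph{(iii)} By (i) and (\ref{ext}) the graph of $\pi$ is closed, and both varieties are projective.
\end{proof}

\begin{rem}\label{same}
We shall use two criteria for equality of flags.\\
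\noindent (a) If $Y\subset X^\mu$ is connected, $L\in Y$, and the members of $\pi(L)$ are extremal for all points of $Y$, then $\pi$ is constant on $Y$.\\
\noindent (b) If the members of $\pi(L)$ are extremal for $L'$ and vice versa, then $\pi(L)=\pi(L')$. Indeed, each of the two polygons lies on or below the other.
\end{rem}

\begin{rem}\label{red}
Three operations identify Kisin varieties compatibly with the fibers of $\pi$.\\
\noindent \emph{Twisting.} Multiplying $\Phi:M_{\tau-1}\to M_\tau$ by $u^a$ adds $a$ to all entries of $\mu_\tau$.\\
\noindent \emph{Duality.} Passing to dual lattices in $M^\vee$ replaces $\mu_{\tau,i}$ by $-\mu_{\tau,d+1-i}$, and extremal subspaces by their annihilators.\\
\noindent \emph{Deletion.} If $f>1$ and $\mu_\tau=0$, then $L_\tau=\Phi L_{\tau-1}$. We may omit $M_\tau$ and compose the two adjacent maps. After several such steps the maps are semilinear for $u\mapsto u^{q_\tau}$, with powers $q_\tau$ of $p$. Every such system of maps with bijective linearizations arises in this way.
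\end{rem}

\section{The case of a small set of jumps}

In this section we prove Theorem \ref{A} (i). Sums and intersections of models are used as in Raynaud's work \cite{Raynaud}. Chains of projective lines are the basic tool of \cite{Kisin} and \cite{He1}.

Let $L$ be a $\Phi$-stable lattice and let $L^m\subset L$ be spanned by the periodic vectors of $\Phi^f$ in $L$. By Lemma \ref{per}, $L^m$ is a direct summand with $\Phi L^m=L^m$, and $\Phi$ is topologically nilpotent on $L/L^m$. Put $A(L)=L^m[1/u]$. Then $L^m$ is the span of all periodic vectors of $A(L)$. A $\Phi$-stable lattice $L'$ thus has $A(L')=A(L)$ if and only if it contains $L^m$ and $\Phi$ is topologically nilpotent on its image in $M/A(L)$. Consequently:
\begin{equation}\label{closed}
\parbox{0.85\textwidth}{The set of $\Phi$-stable lattices with given $A(L)$ is closed under sums and intersections. It contains every $\Phi$-stable lattice lying between two of its members.}
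\end{equation}
If $L\in X^\mu$ is $\Phi$-stable and $N$ is extremal with $m_{\tau,\dim N}=0$ for all $\tau$, then $N\subset A(L)$. This is because $L_0\cap N$ is generated by its images under arbitrarily high powers of $\Phi$.

\subsection{The case $J(\mu)\subset\Z/f\times\{d-1\}$}
By duality this also covers $J(\mu)\subset\Z/f\times\{1\}$. After twisting, $\mu_\tau=(0,\dots,0,c_\tau)$, and $X^\mu$ consists of the $\Phi$-stable lattices of degree $(c_\tau)$. The subspace $A(L)$ is extremal and contains every proper extremal subspace. So the members of $\pi(L)$ are $0$, $A(L)$ and $M$. If $\mu=0$, then $L=L^m$, and $X^\mu$ has at most one point.

\begin{prop}\label{onebound}
In this case the non-empty fibers of $\pi$ are connected.
\end{prop}
\begin{proof}
We imitate the usual induction for punctual Hilbert schemes. Let $L,L'$ lie in one fiber and put $P=L+L'$. For $n\in\Z^{\Z/f}$ let $Y_n$ be the projective variety of $\Phi$-stable lattices $\Lambda$ with $L^m\subset\Lambda\subset P$ and $[P_\tau:\Lambda_\tau]=n_\tau$. Its points have degree
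\[c_\tau(n)=\deg_\tau P+pn_{\tau-1}-n_\tau.\]
The lattices $L,L'$ lie in the same $Y_n$, which is contained in their fiber by (\ref{closed}). We show by induction on $\sum n_\tau$ that every $Y_n$ is empty or connected. Write $1_\tau$ for the unit vectors. We need three observations.

\emph{(a) A lattice $\Lambda\in Y_n$ contains a point of $Y_{n+1_\tau}$ if and only if $c_\tau(n)>0$. These points then form a projective space.} Since $\Phi$ vanishes on each subquotient of length one of $P/L^m$, they correspond to the hyperplanes in $\Lambda_\tau/(u\Lambda_\tau+\Phi\Lambda_{\tau-1})$.

\emph{(b) If $n\neq0$, then each $\Lambda\in Y_n$ lies in a point of some $Y_{n-1_\tau}$.} Take a homogeneous $x\neq0$ in $P/\Lambda$ with $\Phi x=0$. The last non-zero vector $u^ix$ is killed by $u$ and by $\Phi$.

\emph{(c) If $f>1$ and $Y_a$, $Y_b$ are non-empty, then so is $Y_{\min(a,b)}$.} The set $S$ of all $n$ with $c_\tau(n)\geq0$ for every $\tau$ is closed under componentwise minima. By (b) there is an increasing path in $S$ from $0$ to $a$ with unit steps. Its minimum with $b$ is such a path from $0$ to $\min(a,b)$, once repetitions are removed. At a step from $n$ to $n+1_\tau$ we have $c_\tau(n)=c_\tau(n+1_\tau)+1>0$. By (a), non-emptiness propagates along the path.

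Now let $n\neq0$, and let $Y_n^\tau\subset Y_n$ consist of the lattices lying in a point of $Y_{n-1_\tau}$. These sets cover $Y_n$ by (b). If $Y_n^\tau\neq\emptyset$, then by (a) the variety of nested pairs is proper over $Y_{n-1_\tau}$ with non-empty connected fibers. So $Y_n^\tau$ is connected by induction.

Suppose that $Y_n^\tau$ and $Y_n^{\tau'}$ are non-empty, with $\tau\neq\tau'$. By (c) there is a lattice $\Lambda\in Y_{n'}$, where $n'=n-1_\tau-1_{\tau'}$. We have $c_\tau(n')=c_\tau(n-1_{\tau'})+1>0$, and likewise $c_{\tau'}(n')>0$. Hence $\Lambda$ contains a point of $Y_{n-1_{\tau'}}$ and a point of $Y_{n-1_\tau}$. Their intersection lies in $Y_n^\tau\cap Y_n^{\tau'}$. So $Y_n$ is connected.
\end{proof}

\subsection{The case $\emptyset\neq J(\mu)\subset\{\tau\}\times\{r,r+1\}$}
After twisting and deletion there is one space $M$, and $\phi$ is replaced by $u\mapsto u^q$ with $q=p^f$. We have $\mu_1=0$ and $\mu_d=c>0$, and at most one entry of $\mu$ differs from $0$ and $c$. Call a lattice \emph{admissible} if $u^cL\subset\Phi L\subset L$. Then $X^\mu$ is the set of admissible lattices of degree $m_d=s_d(\mu)$.

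Twist $M^\vee$ by $u^c$, so that duality preserves admissibility, and let $B(L)\subset M$ be the annihilator of $A(L^\vee)$. Let $L\in X^\mu$. Both $A(L)$ and $B(L)$ are extremal. Each $r$ satisfies $m_r=0$ or $m_d-m_r=c(d-r)$. An extremal subspace of dimension $r$ lies in $A(L)$ in the first case and contains $B(L)$ in the second. So the part of the polygon of slope $0$ ends at $\dim A(L)$, the part of slope $c$ begins at $\dim B(L)$, and there is no vertex in between. The flag $\pi(L)$ and the pair $(A(L),B(L))$ therefore determine each other.

Let $\Lc$ be the set of admissible lattices, of any degree, with given $A(L)$ and $B(L)$. By (\ref{closed}) and its dual, $\Lc$ is closed under sums and intersections, and contains every admissible lattice between two of its members.

\begin{lem}\label{cover}
Let $L\subsetneq L'$ be in $\Lc$, with no admissible lattice strictly between them. Then $Q=L'/L$ has length one.
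\end{lem}
\begin{proof}
The map $\Phi$ is nilpotent on $Q$. The inverse of its linearization, multiplied by $u^c$, induces an $\Oc$-linear map $\Theta:Q\to\phi^*Q$ with $\Theta(\Phi x)=u^c\otimes x$. The admissible lattices between $L$ and $L'$ correspond to the submodules $S\subset Q$ with $\Phi S\subset S$ and $\Theta S\subset\phi^*S$.

As in (b) above, some $y\neq0$ is killed by $u$ and $\Phi$. The annihilator of $1\otimes y$ is $(u^q)$, and $u^c\otimes y=\Theta(\Phi y)=0$. Hence $c\geq q$.

Let $Q[u]$ be the kernel of $u$. The map $\Theta$ sends it to $(\phi^*Q)[u]=u^{q-1}\otimes Q[u]$. Choosing an eigenvector, we find $0\neq x\in Q[u]$ with $\Theta x\in\F u^{q-1}\otimes x$. The submodule $S=\sum_{i\geq1}\Oc\,\Phi^ix$ is $\Phi$-stable. It satisfies $\Theta S\subset\phi^*S$, since $\Theta(\Phi^ix)=u^c\otimes\Phi^{i-1}x$ and $u^c\otimes x=0$. As $\Phi$ is nilpotent, its image cannot generate $Q$. So $S=0$, that is, $\Phi x=0$. Now $\F x$ corresponds to an admissible lattice, and $Q=\F x$.
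\end{proof}

\begin{prop}\label{twobounds}
Let $L,L'\in\Lc$ have the same degree. They are joined by a chain of at most $[L:L\cap L']$ projective lines inside $\Lc$. In particular the non-empty fibers of $\pi$ are connected.
\end{prop}
\begin{proof}
Put $N=L\cap L'$, so that $[L:N]=[L':N]$. First let this number be $1$, and put $P=L+L'$. The map $\Phi$ is nilpotent on $L/N$ and on $L'/N$, hence zero. So $\Phi P\subset N$, and dually $u^cP\subset\Phi N$. Every lattice between $N$ and $P$ is then admissible. Those of colength one in $P$ form the required line.

In general, Lemma \ref{cover} gives $L_1,L_1'\in\Lc$ with $N\subset L_1\subset L$ and $N\subset L_1'\subset L'$, and with $[L:L_1]=[L_1':N]=1$. The lattice $L''=L_1+L_1'$ lies in $\Lc$, has the degree of $L$, and satisfies $L\cap L''=L_1$. It is joined to $L$ by a line. Since $L''\cap L'\supset L_1'$, we conclude by induction.
\end{proof}

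\section{The case of a large cocharacter}

In this section we prove Theorem \ref{B}. Put $h=h(M)$. After twisting there is a lattice $P$ with $u^hP\subset\Phi P\subset P$. We write $O(h)$ for a quantity whose absolute value is at most $h$ times a constant depending only on $p$, $f$ and $d$. We first show, for every $\mu$, that all components of a fiber meet one ball of radius $O(h)$.

\subsection{Points of minimal orbit dimension}
For $n>h$ let $\Gamma_n=\prod_\tau(1+u^n\End P_\tau)$, and put $\Gamma=\Gamma_{h+1}$. Define $\sigma(g)$ by $\sigma(g)\circ\Phi=\Phi\circ g$. Then $\sigma(\Gamma_n)\subset\Gamma_{pn-h}\subset\Gamma_{n+1}$. The Lang map $g\mapsto\sigma(g)^{-1}g$ is therefore an automorphism of the variety $\Gamma/\Gamma_n$, with inverse $\gamma\mapsto\cdots\sigma^2(\gamma)\sigma(\gamma)\gamma$. This device is also used in \cite{PR}, \cite{Caruso} and \cite{CN}.

\begin{lem}\label{lang}
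Let $Z$ be a connected component of a fiber of $\pi$, and choose $L\in Z$ with $\dim\Gamma L$ minimal. Let $\xi\in u^{h+1}\End P_\tau$ satisfy
\[\inv((1+t\xi)L_\tau,\Phi L_{\tau-1})\leq\mu_\tau\quad\text{for all}\ t\in\F.\]
Then $\xi L_\tau\subset L_\tau$.
\end{lem}
\begin{proof}
The boundary of $\Gamma L$ consists of orbits of smaller dimension, so $Z\cap\Gamma L$ is closed in $Z$ and is projective. An orbit of a unipotent group is affine. Hence $Z\cap\Gamma L$ is finite.

Next, $\pi$ is constant on $X^\mu\cap\Gamma L$. To see this, let $gL\in X^\mu$ with $g\in\Gamma$, and let $v\in\wedge^rL_0$ satisfy $T_r^av=v$. The vectors $T_r^{aj}(gv)=\sigma^{faj}(g)v$ lie in $\wedge^r(gL)_0$ and converge to $v$. By (\ref{ext}) and symmetry, $L$ and $gL$ have the same extremal subspaces.

Choose $n$ such that $\Gamma_n$ fixes $L$. Let $H$ be the identity component of the stabilizer of $L$ in $\Gamma/\Gamma_n$, and let $Y$ be the closure of $\bigcup_t(1+t\xi)H$. Suppose that $\xi L_\tau\not\subset L_\tau$. Then $Y$ is irreducible, contains $1$, and has dimension $>\dim H$. The same holds for its preimage $Y'$ under the Lang map. For $g\in Y'$ we have, at every index,
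\[\inv(gL,\Phi(gL))=\inv(\sigma(g)^{-1}gL,\Phi L)\leq\mu.\]
So $Y'L$ is an infinite irreducible subset of $X^\mu\cap\Gamma L$ containing $L$. It lies in $Z$, a contradiction.
\end{proof}

The next lemma produces such elements $\xi$. It does not involve $\Phi$. Let $D$ be a $d$-dimensional $\F((u))$-vector space and $U\subset D$ a subspace of codimension $r$, with $0<r<d$. For a lattice $z\subset D$ let $z'$ be its image in $D/U$. Put $z''=z\cap U$ and
\[H(z)=\Hom(z',z'')\subset\Hom(D/U,U)\subset\End D.\]
For $\xi\in\Hom(D/U,U)$, the automorphism $1+\xi$ fixes $z$ if and only if $\xi\in H(z)$.

\begin{lem}\label{key}
Assume $\inv(x,y)\leq\lambda$ and $[x':y']\neq s_r(\lambda)$. Then there is $\xi\in u^{-1}H(x)\setminus H(x)$ with $\inv((1+t\xi)x,y)\leq\lambda$ for all $t\in\F$.
\end{lem}
\begin{proof}
We may assume $\lambda_1\geq0$. Among the chains $(z_j)$ from $x$ to $y$ as in (G3), choose one with $\sum_j[x'':z_j'']$ minimal.

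Suppose that $H(z_j)\subset H(z_{j-1})$. Then $z_j'=z_{j-1}'$ or $z_j''=uz_{j-1}''$. For otherwise there are a linear form $l:z_j'\to\Oc$ which is not integral on $z_{j-1}'$ and a vector $w\in z_j''$ which is primitive in $z_{j-1}''$, and $l\otimes w\notin H(z_{j-1})$. In both cases
\[[z_{j-1}':z_j']=\max\bigl(0,[z_{j-1}:z_j]-(d-r)\bigr)=\sharp\{i\leq r\mid\lambda_i\geq j\}.\]
If this held for all $j$, we would get $[x':y']=s_r(\lambda)$. So there are $j$ and $\xi\in H(z_j)\setminus H(z_{j-1})$. For every $a\in\Oc$,
\[(1+a\xi)z_0\supset\dots\supset(1+a\xi)z_{j-1}\supset z_j\supset\dots\supset z_n\]
is again a chain as in (G3). If $\xi\notin H(x)$, then $u^i\xi$ has the required properties for a suitable $i\geq0$.

Suppose that $\xi\in H(x)$. For $a\in\F$ these chains run from $x$ to $y$. Such chains form a projective variety, so there is a limit $(\hat z_i)$ for $a\to\infty$. We have $\hat z_i\supset z_i''$ for all $i$. For $w\in z_{j-1}$ the lattice $(1+a\xi)z_{j-1}$ contains $a^{-1}w+\xi w$, and hence $\hat z_{j-1}$ contains $\xi w$. Thus $\hat z_{j-1}''\supsetneq z_{j-1}''$, contrary to the choice of the chain.
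\end{proof}

Fix $\Nc\in\Fl^\mu$. Choose a graded splitting $P=\bigoplus P^i$ with $P\cap N^i=P^1\oplus\dots\oplus P^i$, and identify $P^i[1/u]$ with $M^i=N^i/N^{i-1}$. Let $\theta^i_\tau$ be the average of $\mu^i_\tau$ and put
\[\alpha^i_\tau=\sum_{j\geq1}p^{-j}\theta^i_{\tau+j},\qquad P^*_\tau=\bigoplus_iu^{\lfloor\alpha^i_\tau\rfloor}P^i_\tau.\]
Then $p\alpha^i_{\tau-1}=\alpha^i_\tau+\theta^i_\tau$ and $\alpha^i_\tau\leq\alpha^{i+1}_\tau$. A lattice is called \emph{$R$-bounded} if it lies between $u^RP^*$ and $u^{-R}P^*$. We use the same word for lattices in the summands $M^i$ and $M^i_\tau$.

\begin{prop}\label{ball}
For every $\mu$, each connected component of $\pi^{-1}(\Nc)$ contains an $O(h)$-bounded lattice.
\end{prop}
\begin{proof}
Take $L$ as in Lemma \ref{lang}. Put $\nu_\tau=\inv(P_\tau,L_\tau)$ and $\kappa_\tau=\inv(P_\tau,\Phi L_{\tau-1})$. By the choice of $P$ and by (G1), for all $j$,
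\begin{equation}\label{kappa}
p\nu_{\tau-1,j}\leq\kappa_{\tau,j}\leq p\nu_{\tau-1,j}+h,\qquad s_j(\kappa_\tau)\geq s_j(\nu_\tau)+m_{\tau,j}.
\end{equation}
Let $\omega$ be the valuation on $\wedge^rM_\tau$ defined by $\wedge^rP_\tau$. For $v\in\wedge^rM_{\tau-1}$,
\begin{equation}\label{omega}
p\,\omega(v)\leq\omega(\Psi_rv)+m_{\tau,r}\leq p\,\omega(v)+dh.
\end{equation}

\emph{(a) If $r\notin I(L)$, then $g_\tau:=\nu_{\tau,r+1}-\nu_{\tau,r}<p^f(d+3)h$ for all $\tau$.}

Choose a basis $(e_j)$ of $P_\tau$ such that $(u^{\nu_{\tau,j}}e_j)$ is a basis of $L_\tau$. In the induced basis of $\wedge^rL_\tau$, let $b_\tau$ be the product of the first $r$ vectors and $\epsilon_\tau$ the corresponding coordinate. Then $\omega(b_\tau)=s_r(\nu_\tau)$, and the other basis vectors have $\omega\geq s_r(\nu_\tau)+g_\tau$.

Suppose that $g_\tau\geq h+2$. For $U=\langle e_{r+1},\dots,e_d\rangle$ we then have $u^{-1}H(L_\tau)\subset u^{h+1}\End P_\tau$. Lemmas \ref{lang} and \ref{key} give $[L_\tau':(\Phi L_{\tau-1})']=m_{\tau,r}$. This says that $\epsilon_\tau\circ\Psi_r$ takes a unit value on $\wedge^rL_{\tau-1}$. So the last inequality in (\ref{kappa}) is an equality for $j=r$. Comparing with $j=r\pm1$ gives $\kappa_{\tau,r+1}-\kappa_{\tau,r}\geq g_\tau$. Hence $pg_{\tau-1}+h\geq g_\tau$, and so $p(g_{\tau-1}+h)\geq g_\tau+h$.

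If one $g_\tau$ is at least $p^f(d+3)h$, it follows that all $g_\tau$ are at least $(d+2)h$, and the preceding paragraph applies to every $\tau$. By (\ref{omega}), among the basis vectors of $\wedge^rL_{\tau-1}$ the function $\omega\circ\Psi_r$ then takes its minimum at $b_{\tau-1}$ only. This minimum is $s_r(\nu_\tau)$. Thus $\epsilon_\tau\circ\Psi_r$ is congruent modulo $u$ to a non-zero multiple of $\epsilon_{\tau-1}$. So $T_r$ is not nilpotent modulo $u$, and $r\in I(L)$.

\emph{(b) Put $a_{\tau,r}=\sum_{j\geq1}p^{-j}m_{\tau+j,r}$. If $N$ is extremal of dimension $r$, then for all $j\geq0$}
\[a_{j,r}-dh\leq s_r(\nu_j)\leq[P_j\cap N_j:L_j\cap N_j]\leq a_{j,r}.\]

By (\ref{kappa}) we have $p\,s_r(\nu_{j-1})\geq s_r(\nu_j)+m_{j,r}-dh$. Iterating this gives the first inequality. The index in the middle is $\omega(v_j)$, where $v_j=\Psi_r^jv$ and $v$ generates $\wedge^r(L_0\cap N)$. This gives the second. The sequence $\omega(v_j)$ is periodic and satisfies $p\,\omega(v_{j-1})\leq\omega(v_j)+m_{j,r}$ by (\ref{omega}). Iterating gives the third.

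\emph{(c) The lattice $L$ is $O(h)$-bounded.}

Let $r<r'$ be consecutive elements of $I(L)\cap[r_{i-1},r_i]$. By (a) and (b),
\[\nu_{\tau,j}=\frac{a_{\tau,r'}-a_{\tau,r}}{r'-r}+O(h)\qquad(r<j\leq r').\]
The fraction equals $\alpha^i_\tau$. This is clear if $(r,r')=(r_{i-1},r_i)$. Otherwise the convex function $\bar m$ meets its chord over $[r_{i-1},r_i]$ at an interior point, and then every $\mu^i_\tau$ is constant. So $\nu_{\tau,j}=\alpha^i_\tau+O(h)$ for $r_{i-1}<j\leq r_i$. In particular $[P^*_\tau:L_\tau]=O(h)$.

Let $\lambda=\inv(P_\tau\cap N^i,L_\tau\cap N^i)$. Then $s_{r_i}(\lambda)\leq s_{r_i}(\nu_\tau)+dh$ by (b), and $s_{r_i-1}(\lambda)\geq s_{r_i-1}(\nu_\tau)$ by (G1). The largest entry of $\lambda$ is thus at most $\alpha^i_\tau+O(h)$. As this holds for all $i$, we get $u^RP^*\subset L$ with $R=O(h)$. The colength of this inclusion is $O(h)$, which gives the opposite bound.
\end{proof}

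\subsection{The bounded part of a fiber}

\begin{theo}\label{fiber}
There is $c=O(h)$ with the following property. Assume that each $\bar\mu^i$ is constant or has width $\geq c$, and that each concatenation $(\bar\mu^i,\bar\mu^{i+1})$ has width $\geq c$. Then $\pi^{-1}(\Nc)$ is non-empty if and only if $X^{\mu^i}(M^i)\neq\emptyset$ whenever $\bar\mu^i$ is constant. In this case it is connected.
\end{theo}
\begin{proof}
We choose radii $R\leq R'$ of size $O(h)$ which do not depend on $c$, and take $c$ large in terms of them. Note that $u^hP^i\subset\Phi P^i\subset P^i$ in $M^i$. The relation $p\alpha^i_{\tau-1}=\alpha^i_\tau+\theta^i_\tau$ therefore has the following consequence for a lattice $\Lambda\subset M^i$.
\begin{equation}\label{prop}
\parbox{0.85\textwidth}{If $\Lambda_{\tau-1}$ is $O(h)$-bounded, then $\Lambda_\tau$ is $O(h)$-bounded if and only if all entries of $\inv(\Lambda_\tau,\Phi\Lambda_{\tau-1})$ are $\theta^i_\tau+O(h)$.}
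\end{equation}
Put $d_i=r_i-r_{i-1}$. As $\Nc\in\Fl^\mu$, the module $M^i$ has lattices $\Lambda$ of degree $(d_i\theta^i_\tau)_\tau$. By (\ref{deg}) they all have the same indices $n^i_\tau=[P^i_\tau:\Lambda_\tau]=d_i\alpha^i_\tau+O(h)$. Choose $R=O(h)$ at least as large as the bound in Proposition \ref{ball}, and such that each $M^i_\tau$ has an $R$-bounded lattice of index $n^i_\tau$. By (\ref{prop}) there is $R_1=O(h)$, with $R_1\geq1$, which bounds the widths of the types of all $R$-bounded lattices in the $M^i$.

\emph{(a) Construction of subsets $Y^i\subset X^{\mu^i}(M^i)$.} If $\bar\mu^i$ is constant, put $Y^i=X^{\mu^i}(M^i)$. This has at most one point by section 3.1. For this point the entries $\nu_\tau$ of $\inv(P^i_\tau,\Lambda_\tau)$ satisfy $p\nu_{\tau-1}\leq\nu_\tau+\theta^i_\tau\leq p\nu_{\tau-1}+h$. So it is $O(h)$-bounded.

Otherwise choose $\tau_0$ such that $\mu^i_{\tau_0}$ has width $\geq c/f$. Let $Y^i$ be the variety of lattices $\Lambda\subset M^i$ with the following two properties: $\Lambda_{\tau_0}$ is $R$-bounded of index $n^i_{\tau_0}$, and for $\tau\neq\tau_0$ the tuple $\inv(\Lambda_\tau,\Phi\Lambda_{\tau-1})$ is $\leq\mu^i_\tau$ and has width $\leq R_1$. Choosing $\Lambda_{\tau_0},\Lambda_{\tau_0+1},\dots$ in turn presents $Y^i$ as a tower of projective morphisms. Their fibers are non-empty and connected by (G2). So $Y^i$ is non-empty and connected.

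Each $\Lambda\in Y^i$ has the indices $n^i_\tau$, and is $O(h)$-bounded by (\ref{prop}). The remaining tuple $\lambda=\inv(\Lambda_{\tau_0},\Phi\Lambda_{\tau_0-1})$ thus has sum $d_i\theta^i_{\tau_0}$ and entries $\theta^i_{\tau_0}+O(h)$. On the other hand $j\theta^i_{\tau_0}-s_j(\mu^i_{\tau_0})\geq c/(fd)$ for $0<j<d_i$. If $c$ is a large multiple of $h$, we obtain
\begin{equation}\label{strict}
s_j(\lambda)>s_j(\mu^i_{\tau_0})\qquad(0<j<d_i).
\end{equation}

In both cases $Y^i$ lies in $X^{\mu^i}(M^i)$, contains all $R$-bounded points of that variety, and consists of $R'$-bounded lattices for some $R'=O(h)$ with $R'\geq R$.

\emph{(b) Comparison with the split module.} Let $\Phi^{\rm gr}$ be the map on $M=\bigoplus M^i$ given by the diagonal blocks of $\Phi$. Then $\Phi=(1+\xi)\Phi^{\rm gr}$, where $\xi P^j\subset u^{-h}\sum_{i<j}P^i$. The averages of $\bar\mu^i$ and $\bar\mu^{i+1}$ differ by at least $c/d$. Hence $\alpha^{i+1}_\tau-\alpha^i_\tau\geq p^{-f}c/d$ for all $\tau$. If $c$ is a large multiple of $h$, this gives $\xi\in u^{2R'}\End P^*$. As $\xi$ is nilpotent, $1+\xi$ then fixes every $R'$-bounded lattice. Such a lattice therefore has the same type for $\Phi$ and for $\Phi^{\rm gr}$.

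\emph{(c) Conclusion.} Let $Y$ be the set of lattices $\bigoplus\Lambda^i$ with $\Lambda^i\in Y^i$. It is non-empty exactly under the condition in the theorem, and it is then connected. By (b) it lies in $X^\mu$. For $L\in Y$ all $N^i$ are extremal. If $\bar\mu^i$ is not constant and $r_{i-1}<r<r_i$, then $T_r$ vanishes modulo $u$ by (\ref{strict}). Hence $Y\subset\pi^{-1}(\Nc)$.

By Proposition \ref{ball} it remains to join an $R$-bounded $L\in\pi^{-1}(\Nc)$ to $Y$ inside the fiber. For $t\in\F^\times$ let $\chi(t)$ act on $M^i$ by $t^{-i}$. It commutes with $\Phi^{\rm gr}$ and preserves $P$, $P^*$ and $\Nc$. For $t\to0$ the lattices $\chi(t)L$ tend to $\bigoplus L^i$, where $L^i$ is the image of $L\cap N^i$ in $M^i$. By (b) the resulting affine line lies in $X^\mu$. Along it the indices of the intersections with the $N^i$ are constant, so the $N^i$ stay extremal. By Remark \ref{same} (a) the line lies in the fiber.

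Let $\lambda^i_\tau$ be the type of $L^i$ at $\tau$. Then $m_{\tau,r_{i-1}}+s_j(\lambda^i_\tau)$ is a sum of $r_{i-1}+j$ entries of the type of $\bigoplus L^i$, so it is at least $m_{\tau,r_{i-1}+j}$. Thus $L^i$ is an $R$-bounded point of $X^{\mu^i}(M^i)$, and $\bigoplus L^i\in Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Part (i) is Theorem \ref{fiber} for the trivial flag. Under the assumption of (ii), that theorem applies to every flag in $\Fl^\mu$. In (iii) a constant segment has length one. Then $M^i$ has a lattice of type $\mu^i$, because it has one of the right degree.
\end{proof}

\section{Disconnected fibers}

Now let $p\neq2$. We prove parts (ii) and (iii) of Theorem \ref{A}. The constructions are modelled on the examples of Chen and Nie \cite{CN} in ranks $4$ and $3$. In each case we exhibit two points with the same flag, one of which is isolated.

Let $L\in X^\mu$, and let $A_\tau$ be the matrix of $\Phi:M_{\tau-1}\to M_\tau$ in a basis of $L$. A tangent vector at $L$ is given by matrices $\xi_\tau$ over $\F((u))$, taken modulo integral matrices. It changes $A_\tau$ to first order by
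\[D_\tau=A_\tau\phi(\xi_{\tau-1})-\xi_\tau A_\tau.\]
If $L$ has type exactly $\mu$, then so do all nearby points, and hence
\begin{equation}\label{T1}
D_\tau\in\Mat_d(\Oc)A_\tau+A_\tau\Mat_d(\Oc).
\end{equation}
If the entries of $\mu_\tau$ lie in $[0,c_\tau]$, then $A_\tau$ and $u^{c_\tau}A_\tau^{-1}$ are integral on $X^\mu$, and hence
\begin{equation}\label{T2}
D_\tau\in\Mat_d(\Oc),\qquad u^{c_\tau}A_\tau^{-1}D_\tau A_\tau^{-1}\in\Mat_d(\Oc).
\end{equation}
If one of these conditions forces all $\xi_\tau$ to be integral, then $L$ is isolated. We write $v$ for the $u$-adic valuation.

\subsection{The case of one non-constant $\mu_\tau$}
After twisting and deletion there is one space, $\phi(u)=u^q$ with $q=p^f\geq3$, and $\mu_1=0$. Put $c=\mu_d$.

\begin{prop}\label{ex1}
Assume that $c>q$ and that $\mu$ has two entries $a\leq b$ in $[2,c-2]$. Then there are $M$ and points $L\neq L'$ of $X^\mu$ such that $\pi(L)=\pi(L')$ and $L$ is isolated.
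\end{prop}
\begin{proof}
\emph{(a) The two lattices for $d=4$.} Here $\mu=(0,a,b,c)$. Put $z=u^{q-1}$, let $L=\langle e_1,\dots,e_4\rangle$, and define
\[\Phi e_1=e_3,\quad\Phi e_2=u^ae_1,\quad\Phi e_3=u^be_4+ze_3,\quad\Phi e_4=u^ce_2+zu^ae_1.\]
The matrix is $A=w\,u^\mu g$, where $g=1+z(E_{13}+E_{24})$ and $w$ is the permutation sending $1,2,3,4$ to $3,1,4,2$. So $L$ has type $\mu$. Modulo $u$, the map $\Psi_r$ with $0<r<4$ sends a basis vector $e_S$ to $0$ or $\pm e_{w(S)}$, and it gives $0$ if $4\in S$. As $w$ is a $4$-cycle, $I(L)=\{0,4\}$.

Let $L'$ have the basis $e_1'=ue_1$, $e_2$, $e_3$, $e_4'=u^{-1}e_4$. Its matrix $A'$ is given by
\begin{align*}
\Phi e_1'&=u^qe_3,&\Phi e_3&=u^{b+1}e_4'+u^{q-1}e_3,\\
\Phi e_2&=u^{a-1}e_1',&\Phi e_4'&=u^{c-q}e_2+u^{a-2}e_1'.
\end{align*}
Both $A'$ and $u^cA'^{-1}$ are integral. Modulo $u$ each has at most one non-zero entry, namely $u^{a-2}$, resp.\ $-u^{c-b-2}$, and this entry is off the diagonal. The $2\times2$ minors of $A'$ have valuation $>a$, with two possible exceptions. These are $\pm u^{a+c-q-1}$, from $e_2\wedge e_4'$ to $e_1'\wedge e_2$, and $\pm u^{a+q-3}$, from $e_3\wedge e_4'$ to $e_1'\wedge e_3$. So $\Psi_1,\Psi_2,\Psi_3$ are integral and are nilpotent modulo $u$. Thus $L'\in X^\mu$ and $I(L')=\{0,4\}$.

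\emph{(b) The point $L$ is isolated for $d=4$.} With $(y_{ij})=g\phi(\xi)g^{-1}$, condition (\ref{T1}) reads
\begin{equation}\label{cong}
u^{\mu_i}y_{ij}\equiv u^{\mu_j}\xi_{w(i)w(j)}\mod u^{\min(\mu_i,\mu_j)}\Oc.
\end{equation}
Each $y_{ij}$ has the form $\phi(\xi_{ij})+z\phi(\ast)+z^2\phi(\ast)$. The exponents of the three terms lie in different classes modulo $q$, so they do not cancel. Let $S=\{(3,1),(3,2),(4,2)\}$. The middle terms of $y_{11},y_{12},y_{22}$ are the $z\phi(\xi_{ij})$ with $(i,j)\in S$.

Suppose that the largest pole order $n$ among the $\xi_{ij}$ with $i\leq j$ or $(i,j)\in S$ is positive. For $i\leq j$ the entry $\xi_{w(i)w(j)}$ is one of these. So $v(y_{ij})\geq-n$, and hence $v(\xi_{ij})>-n$. It follows that $y_{11}\equiv\xi_{33}$, $y_{22}\equiv\xi_{11}$ and $y_{12}\equiv u^a\xi_{31}$ have valuation $>-n$. For $(i,j)\in S$ this gives $q\,v(\xi_{ij})>-n-(q-1)\geq-qn$, a contradiction.

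These thirteen entries are therefore integral. For $(i,j)\in S$ we have $y_{ij}=\phi(\xi_{ij})$, and (\ref{cong}) shows that the remaining entries $\xi_{43},\xi_{41},\xi_{21}$ are integral too.

\emph{(c) General $d$.} Call the above module $M'$ and put $\lambda=(0,a,b,c)$. For each of the other $d-4$ entries $t$ of $\mu$, add a summand of rank one with $\Phi(1)=\eta u^t$. Choose the scalars $\eta\in\F^\times$ pairwise distinct and different from $\pm1$. Add the standard lattices of these summands to $L$ and $L'$. Condition (\ref{T1}) decomposes into blocks.

Between two summands of rank one it reads $\eta u^t\phi(x)-\eta'u^{t'}x\in u^{\min(t,t')}\Oc$. If $x$ has a pole of order $n$, the leading terms must cancel. This forces $\eta=\eta'$ and $t-t'=(q-1)n$, which is impossible.

For a map $x=(x_i)$ from a summand of rank one to $M'$, put $y=g\phi(x)$. The condition is $u^{\lambda_i}y_i\equiv\eta u^tx_{w(i)}$ modulo $u^{\min(\lambda_i,t)}\Oc$. For $i=1$ it says $\phi(x_1)+z\phi(x_3)\equiv\eta u^tx_3$. A pole of $x_3$ would have to be simple, with $t=0$ and $\eta=1$. So $x_3$ is integral, and then so is $x_1$. If $t\geq a$, the case $i=2$ shows that $y_2=\phi(x_2)+z\phi(x_4)$ is integral. If $t\leq b$, the cases $i=3,4$ show in turn that $x_4$ and $x_2$ are integral. In either case $x$ is integral.

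Maps in the opposite direction are handled by duality. Indeed, the dual of $M'$, twisted by $u^c$ and with its basis reversed, has the same form with $(a,b,z)$ replaced by $(c-b,c-a,-z)$. So $L$ is isolated.

The automorphisms which scale the summands fix $L$ and $L'$, and hence their flags. A member of either flag is therefore the sum of a submodule $N'\subset M'$ and some summands of rank one. By comparing degrees, $N'$ is extremal with respect to $\lambda$. So $N'$ is $0$ or $M'$ by (a). Such a sum is extremal for $L$ if and only if it is extremal for $L'$. Now Remark \ref{same} (b) applies.
\end{proof}

\begin{rem}\label{linear}
Let $f=1$, $d=4$ and $\mu=(0,n,2n,3n)$ with $n\geq p$. The module just constructed has $h(M)\leq3n$, and $X^\mu_0$ is disconnected. By Theorem \ref{B}, $h(M)$ tends to infinity with $n$. Thus the bound $C\,h(M)$ in that theorem cannot be replaced by one of size $o(h(M))$, even for regular $\mu$.
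\end{rem}

\subsection{The case of two non-constant $\mu_\tau$}
After deletion there are two spaces $M_0,M_1$, and $\Phi:M_{\tau-1}\to M_\tau$ is semilinear for $u\mapsto u^{q_\tau}$ with $q_\tau\geq3$.

\begin{prop}\label{ex2}
Let $0<r_0\leq r_1<d$, with $(r_0,r_1)$ different from $(1,1)$ and $(d-1,d-1)$. Let $\mu_\tau$ consist of $r_\tau$ entries $0$ and $d-r_\tau$ entries $q_\tau$. Then the conclusion of Proposition \ref{ex1} holds.
\end{prop}
\begin{proof}
The \emph{cycle} $(\lambda_0,\dots,\lambda_{2n-1})$ with scalar $\eta$ is the module of rank $n$ with basis $e_t\in M_t$, for $t\in\Z/2n$, and $\Phi e_{t-1}=\eta u^{\lambda_t}e_t$. We take for $M$ a sum of cycles whose scalars have pairwise distinct squares. One of them is $(x,0,0,y,q_0,q_1)$, and the others have rank one.

If $r_0<r_1$, put $(x,y)=(q_0,0)$. Add the cycles $(0,0)$, $(q_0,0)$ and $(q_0,q_1)$, with multiplicities $r_0-1$, $r_1-r_0-1$ and $d-r_1-1$.

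If $r_0=r_1$, put $(x,y)=(q_0-1,1)$. Add the cycles $(0,0)$, $(1,q_1-1)$ and $(q_0,q_1)$, with multiplicities $r_0-2$, $1$ and $d-r_0-2$.

Let $L$ be the standard lattice. Let $L'$ arise from it by multiplying the basis vectors of the long cycle by $u,u,1,u^{-1},u^{-1},1$. The exponents of this cycle become $(x-1,q_1-1,q_0,y+1,1,0)$. For both lattices all exponents lie in $[0,q_t]$ and have the right sums, so $L,L'\in X^\mu$. The maps $\Psi_r$ are monomial. If $T_r$ is not nilpotent modulo $u$, some coordinate subspace is therefore extremal. So the members of both flags are sums of cycles. On each cycle $L$ and $L'$ have the same degree, and $\pi(L)=\pi(L')$ by Remark \ref{same} (b).

To see that $L$ is isolated, follow two basis vectors of $M_0$ under $\Phi$. This gives periodic sequences $e_t,e_t'$ with exponents $\alpha_t,\beta_t$ and scalars $\eta,\eta'$. Let $x_t$ be the coefficient of $e_t$ in $\xi_te_t'$, and let $n_t\geq0$ be its pole order. By (\ref{T2}),
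\[\eta u^{\alpha_t}\phi(x_{t-1})-\eta'u^{\beta_t}x_t\in u^{\max(0,\,\alpha_t+\beta_t-q_t)}\Oc.\]
Comparing valuations gives two rules.

\noindent (1) If $n_{t-1}>0$, then $n_t=q_tn_{t-1}-\alpha_t+\beta_t$. If moreover $n_t>0$, the leading terms cancel.\\
\noindent (2) If $n_{t-1}=0$ and $n_t>0$, then $\beta_t>0$ and $\alpha_t<q_t$.

By (1), $n_{t-1}\geq2$ implies $n_t>n_{t-1}$. By periodicity all $n_t$ are thus $\leq1$. Suppose that all $n_t$ equal $1$. Then $\alpha_t-\beta_t=q_t-1$ for all $t$. This excludes the long cycle, which has both $0$ and $q_0$ among its exponents. For two cycles of rank one the leading terms give $\eta^2=\eta'^2$. Then the cycles coincide and $\alpha_t=\beta_t$, a contradiction.

If some $x_t$ has a pole, there is consequently a $t$ with $n_{t-1}=1$ and $n_t=0$. Then $(\alpha_t,\beta_t)=(q_t,0)$. If $t$ is even, the list of cycles shows that $\beta_{t-1}=0$ and $\alpha_{t-1}\neq q_1-1$. If $t$ is odd, it shows that $\alpha_{t-1}=q_0$ and $\beta_{t-1}\neq1$. In both cases neither rule allows $n_{t-1}=1$. So all $x_t$ are integral.
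\end{proof}

\begin{proof}[Proof of Theorem \ref{A} (ii) and (iii)]
Part (iii) is Proposition \ref{ex1}. Let $J$ be a set which is not small. Suppose that it involves a single $\tau$. Then it contains $(\tau,r)$ and $(\tau,r')$ with $r'\geq r+2$. Apply Proposition \ref{ex1} to the tuple $\mu_\tau$ with $r$ entries $0$, with $r'-r$ entries $2$, and with $d-r'$ entries $p^f+1$.

Otherwise $J$ contains $(\tau,r)$ and $(\tau',r')$ with $\tau\neq\tau'$ and $(r,r')$ different from $(1,1)$ and $(d-1,d-1)$. For if not, $J$ would lie in $\Z/f\times\{1\}$ or in $\Z/f\times\{d-1\}$. Apply Proposition \ref{ex2}.
\end{proof}

\section{Relation to Kisin's conjecture}

It remains to derive the two corollaries.

\begin{proof}[Proof of Corollary \ref{two}]
For $d=2$ every $J(\mu)$ is small, so $X^\mu_0$ is empty or connected. The submodules isomorphic to $M'$ form the projective space of $\Hom(M',M)$. It is non-empty for at most two classes $[M']$, and it has positive dimension only if $M\cong M'\oplus M'$. The variety $\Fl^\mu$ is thus a finite disjoint union of such spaces and possibly the trivial flag. Since $\pi$ is continuous, (i) follows.

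Twist so that all $\mu_{\tau,1}=0$, and let $L,L'$ have the same non-trivial flag. By (\ref{closed}), $(L+L')/L^m$ is free of rank one at each $\tau$. In it $L/L^m$ and $L'/L^m$ have the same colengths, so $L=L'$. This proves (ii) unless $M\cong M'\oplus M'$. In that case a non-empty $X^\mu_{[M']}$ is a single orbit of $GL_2(\F)$, and the stabilizer of a point is a Borel subgroup. So it is a smooth curve dominated by $\mathbb{P}^1$, and hence isomorphic to $\mathbb{P}^1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{kisin}]
By \cite{Kisin}, the models correspond to the admissible lattices of section 3.2 with $c=e$ and $q=p$. The multiplicative part and the \'etale quotient have generic fibers corresponding to $A(L)$ and $M/B(L)$. The claim is now Proposition \ref{twobounds}.
\end{proof}

\begin{rem}
Let $k=\F_p$ and suppose that any two $v_\psi$ differ by at most $1$. Then at most one entry of $\mu$ differs from $0$ and $e$, and $\GRloc$ consists of all models of one degree. By Corollary \ref{kisin}, Kisin's conjecture holds for these $\bfv$ in every rank, provided one fixes the multiplicative subrepresentation and the \'etale quotient themselves and not only their ranks. No hypothesis on the endomorphisms of $V$ is needed.
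\end{rem}

\end{document}
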